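\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tl}{\underline{\theta}}
\newcommand{\tu}{\bar{\theta}}
\newcommand{\td}{\theta^{\dagger}}
\newcommand{\Lm}{L^{\mathrm{mon}}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\ }

\title{Parametric Prediction with Hidden Effort:\\ Sharp Conditions and Limited Liability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal buys observations of an unknown parameter from agents who have private costs, exert hidden effort, and may misreport what they see. Luo, Shah, Huang and Walrand showed that their mechanism COPE does as well as a principal who can monitor the agents, provided that the optimal effort rule satisfies an extra monotonicity condition. We determine when this condition can be removed. Under Gaussian noise and any prior with unbounded support, we reproduce every monitored mechanism exactly, for general costs and type distributions. For general observations that improve with effort, hidden effort is free in all instances if and only if no effort level can be counterfeited by a lottery that sometimes works less. Under Gaussian noise this holds exactly when the prior has unbounded support or, if effort is capped, infinite support. Like COPE, these mechanisms fine agents. We therefore also solve the Gaussian problem with nonnegative payments, for all convex power costs and positive log-concave type densities, once the number of agents reaches an explicit threshold. With linear costs, the solution replaces the lowest-bid tender by a lottery.
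\end{abstract}

\section{Introduction}

\subsection{Background and Motivations}
A principal who crowdsources a prediction does not know what accuracy costs each agent, how hard he worked, or what he saw. She does eventually learn the true value, and she can make payments depend on it. Luo et al.~\cite{LSHW} formulated this problem and proposed the mechanism COPE. It first computes the efforts that would be optimal if the agents could be monitored. It then induces these efforts by scaling a fixed loss function.

Their general result \cite[Theorem 3]{LSHW} assumes convex costs, convex Bayes risks and a log-concave type distribution. It also assumes
\begin{equation}\label{eq:cope}
\frac{d}{d\theta_n}\,c\big(Q_n(\theta_n,\boldsymbol\theta_{-n}),\theta_n\big)\le0,
\end{equation}
where $c$ is the marginal cost, $\theta_n$ is the cost type of agent $n$, and $Q_n$ is his optimal monitored effort. This restricts the solution of the problem and not just its data. Its role is to prevent an agent from overstating his cost and then working harder than he is asked to.

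Two questions remain. First, can some mechanism match the monitored optimum without \eqref{eq:cope}? Second, what is optimal if agents cannot be fined? The model in \cite{LSHW} declares payments to be nonnegative, but under Gaussian noise the payment of COPE is unbounded below.

\subsection{Results and Contributions}
\begin{itemize}
\item \emph{Exact optimality without regularity.} Under Gaussian noise and any prior with unbounded support, every monitored mechanism can be reproduced exactly (Theorem~\ref{th:exact}). We need neither \eqref{eq:cope}, nor convexity, nor log-concavity.
\item \emph{A necessary and sufficient condition.} For general observation families, we characterize when the monitored optimum can be approached for all costs and type distributions (Theorem~\ref{th:general}). The condition involves only the prior and the observations.
\item \emph{A dichotomy for Gaussian noise.} We evaluate this condition for every prior (Theorem~\ref{th:gauss}). In particular, the hypothesis of Theorem~\ref{th:exact} is sharp when effort is uncapped.
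\item \emph{Nonnegative payments.} In the Gaussian model with cost $\theta q^k/k$, $k\ge1$, we find the exact optimal loss without fines, and mechanisms that approach it, for all $N\ge N_0$ agents (Theorem~\ref{th:ll}). For types uniform on $[1,2]$, we have $N_0=3$ for both linear and quadratic costs.
\end{itemize}

Section~\ref{sec:related} discusses earlier work, and Section~\ref{sec:model} gives the model. Section~\ref{sec:mech} presents the mechanisms, Section~\ref{sec:num} gives two examples, and Section~\ref{sec:conc} concludes. All proofs are in the appendix.

\section{Related Work}\label{sec:related}
The closest work is \cite{LSHW}, whose model we use. Osband~\cite{Osband} earlier studied screening and competition among forecasters with hidden effort, using quadratic scores. Cai et al.~\cite{CDP} induce optimal effort when costs are known. Braverman and Oshri~\cite{BO} give an efficient auction for an expert with unknown costs. Li et al.~\cite{LHSW} and Papireddygari and Waggoner~\cite{PW} optimize scoring rules for a binary decision to acquire information. Wu~\cite{Wu} characterizes when cutoff rewards are optimal for one agent with a known cost of precision, under limited liability and a budget. Hu et al.~\cite{HWB} procure data whose quality is private but exogenous.

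In contract theory, it is known that noisy observation of a risk-neutral agent's action often costs the principal nothing \cite{LT,MM,MR,CGR}. There the performance signal reaches the principal directly. Here the agent sees it first and can rewrite it, which is why the answer depends on the prior. Large penalties on rare events go back to Mirrlees~\cite{Mirrlees}. Our counterfeiting condition is in the spirit of the implementability criterion of Hermalin and Katz~\cite{HK} and the detectability criterion of Rahman~\cite{Rahman}. To restore exact incentive compatibility after an approximation, we adapt the surrogate matching of \cite{HKM,DW}.

Under limited liability, it is a standard principle to reward the outcomes with the highest likelihood ratio \cite{Innes}. Gottlieb and Moreira~\cite{GM} show that limited liability can lead to pooling. Chakraborty et al.~\cite{CKL} show that moral hazard can make it optimal to limit competition or allocate inefficiently in procurement. Bollini et al.~\cite{BCM} find the optimal single-task mechanism with binary effort and outcomes. Theorem~\ref{th:ll} exhibits the effects found in \cite{GM,CKL}. What it adds is an exact solution of the prediction problem, with continuous types and efforts and manipulable reports.

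\section{Problem Setting}\label{sec:model}

\subsection{System Model}
The parameter $x^*\in\R$ has a known prior $\Pi$ with closed support $S$. It is revealed after the prediction is made. There are $N$ agents.

\step{Effort and Observation:}
Agent $n$ chooses an effort $q_n\in I$, where $I=[0,\infty)$ as in \cite{LSHW}, or $I=[0,\bar q]$. He then sees a real observation $y_n\sim\phi(x^*,q_n)$. Observations are independent given $x^*$ and the efforts. The law $P_q$ of $(x^*,y)$ at effort $q$ is continuous in $q$ in total variation.

\emph{Gaussian noise} means $y\sim\mathcal N(x^*,1/q)$, with $y$ uninformative at $q=0$. The continuity assumption holds for the equivalent observation $\sqrt q\,x^*+\xi$, where $\xi\sim\mathcal N(0,1)$. We write $\varphi_q$ for the density of $\mathcal N(0,1/q)$.

\step{Cost Type:}
The private types $\theta_n\in\Theta=[\tl,\tu]$ are independent of each other and of $x^*$. They have distribution function $F$ and an almost everywhere positive density $f$. Effort costs $C(q,\theta)=\int_0^qc(z,\theta)\,dz$. We assume that $c$ and $\partial_\theta c$ are continuous and that $c>0$ for $q>0$, so that no type works for free. If $I$ is unbounded, we assume $\min_\theta C(q,\theta)\to\infty$ as $q\to\infty$.

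\step{Reports and Payments:}
A mechanism may be randomized, and it proceeds as follows.
\begin{enumerate}
\item Each agent reports a type $\hat\theta_n$.
\item The principal privately recommends an effort $Q_n$ to each agent. Recommendations are bounded by a constant that may depend on the mechanism.
\item Each agent exerts any effort in $I$, sees $y_n$, and reports $\hat y_n$.
\item The principal makes her Bayes prediction. She then learns $x^*$ and pays $R_n$, which may depend on everything she knows.
\end{enumerate}
An agent is \emph{honest} if he reports $\theta_n$, exerts $Q_n$ and reports $y_n$. Payments must be integrable under honest play.

\step{Payoffs:}
Agent $n$ receives $R_n-C(q_n,\theta_n)$. The principal has a nonnegative prediction loss, whose Bayes risk $B(\bq)$ is finite and continuous in the effort vector. Her \emph{total loss} is $\E[B(\boldsymbol Q)+\sum_nR_n]$ under honest play.

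\subsection{Design Objective}
\begin{definition}[BIC and BIR]
A mechanism is Bayesian incentive compatible (BIC) if honesty maximizes the expected payoff of every type of every agent when the others are honest. It is Bayesian individually rational (BIR) if this payoff is nonnegative. It is \emph{feasible} if it is both.
\end{definition}

\begin{definition}[Monitoring]
In a \emph{monitored} mechanism the principal enforces the recommended efforts and reads the observations. An agent chooses only his type report.
\end{definition}

Let $L$ be the infimum of the total loss over feasible mechanisms. Define $\Lm$ in the same way for monitored mechanisms, and $L^+$ for unmonitored mechanisms with $R_n\ge0$. Then
\[
\Lm\le L\le L^+ .
\]
We say that \emph{hidden effort is free} if $L=\Lm$. Every mechanism that we construct stays feasible if each agent is shown his whole contract before he works, as in COPE.

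The monitored problem is a standard screening problem \cite{Myerson}. Suppose that $\partial_\theta c>0$, $\partial^2_\theta c\ge0$ and $F$ is log-concave. Then $\Lm$ is attained by the effort rule of COPE,
\begin{equation}\label{eq:virtual}
\boldsymbol Q(\boldsymbol\theta)\in\arg\min_{\bq}\Big\{B(\bq)+\sum_n\Big[C(q_n,\theta_n)+\frac{F(\theta_n)}{f(\theta_n)}\,\partial_\theta C(q_n,\theta_n)\Big]\Big\},
\end{equation}
with payments $C(Q_n,\theta_n)+\int_{\theta_n}^{\tu}\partial_\theta C(Q_n(z,\boldsymbol\theta_{-n}),z)\,dz$. For $C=\theta g(q)$ and general $F$, the same holds after ironing the virtual cost $\theta+F/f$.

\section{The Mechanisms}\label{sec:mech}
We begin with two settings in which the noise is Gaussian, and then treat general observations.

\subsection{Two Gaussian Settings}

\subsubsection{Unrestricted Payments}
COPE changes only the scale of its loss function with the requested effort. We change its shape as well.

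\begin{lemma}\label{lem:force}
Suppose that the noise is Gaussian and $S$ is unbounded. For each $q>0$ there is a loss $\ell_q(x^*,\hat y)\ge0$ with the following properties, where $\rho_q(q')$ is its least expected value over all reporting rules at effort $q'$:
\begin{enumerate}
\item[(i)] $\rho_q(q)\le1$, and truthful reporting attains $\rho_q(q)$;
\item[(ii)] $\rho_q(q')=\infty$ for $q'<q$;
\item[(iii)] $\rho_q(q)-\rho_q(q')\le q'-q$ for $q'>q$.
\end{enumerate}
For the prior $\mathcal N(\mu_0,1/\tau)$ one may take
\begin{equation}\label{eq:loss}
\ell_q=\frac32\min\{1,\tau\}\,\frac{e^u-1-u}{u^2},\qquad
u=\frac{\tau+q}{2}\Big(x^*-\frac{\tau\mu_0+q\hat y}{\tau+q}\Big)^2 .
\end{equation}
\end{lemma}

Any positive multiple of $\ell_q$ deters shirking, and a small multiple makes extra effort unprofitable for every type. Given a monitored mechanism, let $\pi_n(s)$ be its expected payment to agent $n$ when he reports $s$. We keep its recommendations and pay
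\begin{equation}\label{eq:pay}
R_n=\pi_n(\hat\theta_n)+K(Q_n)\big[\rho_{Q_n}(Q_n)-\ell_{Q_n}(x^*,\hat y_n)\big].
\end{equation}
Here $K(q)=\min\{c(z,\theta):z\in[q,q+1]\cap I,\ \theta\in\Theta\}$, and the second term is omitted if $Q_n=0$.

\begin{theorem}\label{th:exact}
Suppose that the noise is Gaussian and $S$ is unbounded. For every feasible monitored mechanism, \eqref{eq:pay} gives a feasible mechanism with the same efforts and expected payments. Hence $L=\Lm$, and $L$ is attained whenever $\Lm$ is.
\end{theorem}

The proof is in Appendix~\ref{app:exact}. In particular, \eqref{eq:virtual} and its ironed version are implemented exactly, whether or not \eqref{eq:cope} holds.

\subsubsection{Nonnegative Payments}\label{sec:ll}
The fines in \eqref{eq:pay} have heavy tails. We now forbid fines altogether. Let the noise be Gaussian with $I=[0,\infty)$, the prior $\mathcal N(\mu_0,1/\tau)$, and the prediction loss squared error, so that $B(\bq)=1/(\tau+\sum_nq_n)$. Let $C(q,\theta)=\theta q^k/k$ for a real $k\ge1$. Assume that $\tl>0$ and that $f$ is positive, continuous and log-concave on $\Theta$. Put
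\[
\alpha=\frac1{2k-1},\qquad \psi(\theta)=\theta-\frac{1-F(\theta)}{f(\theta)},\qquad
N_0=\begin{cases}1+\dfrac{2}{\tl f(\tl)},&k=1,\\[3mm]
1+\dfrac{3(k-1)}{k+1}\,(\tu/\tl)^{1/(k-1)},&k>1.\end{cases}
\]
The usual virtual cost is replaced by a member of the set $\mathcal C$ of positive continuous functions $\Gamma$ on $\Theta$ such that
\begin{equation}\label{eq:norm}
\Gamma\ge\psi\qquad\text{and}\qquad \E\big[\theta^{-1-\alpha}\big(\Gamma(\theta)-2k\theta\big)\big]=0 .
\end{equation}
For $\Gamma\in\mathcal C$, define
\begin{equation}\label{eq:Lambda}
\Lambda(\Gamma)=\E\min_{\bq\ge0}\Big\{\frac1{\tau+\sum_nq_n}+\sum_n\Gamma(\theta_n)\frac{q_n^k}{k}\Big\}.
\end{equation}

\begin{theorem}\label{th:ll}
In this setting, if $N\ge N_0$, then
\[
L^+=\max_{\Gamma\in\mathcal C}\Lambda(\Gamma).
\]
There are a maximizer $\Gamma$ and an effort rule attaining the minimum in \eqref{eq:Lambda} that can be implemented with nonnegative payments at total loss arbitrarily close to $L^+$.

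For $k=1$, one can take $\Gamma=\max\{\eta,\psi\}$, where the constant $\eta$ solves $\E[\theta^{-2}\max\{\eta,\psi(\theta)\}]=2\E[\theta^{-1}]$. One agent is selected, and he exerts effort $(\Gamma(\theta_n)^{-1/2}-\tau)_+$. If some agents have $\psi(\theta_n)\le\eta$, a lottery selects one of them, with interim winning probability proportional to $\theta_n^{-2}$. Otherwise the lowest type is selected.
\end{theorem}

The proof is in Appendix~\ref{app:ll}. The payment, given in \eqref{eq:llpay}, is a flat fee plus a bonus for near misses. The bonus is weighted by the reciprocal of the prior density.

\subsubsection{Engineering Takeaways}
With fines and a Gaussian prior, the principal can design the auction as if she monitored the agents, and add \eqref{eq:pay} afterwards. Without fines, she must pay each type at least $2k$ times his expected cost, and a contract meant for a strong agent is valuable to a weak one. For linear costs she then gives up the ``crowd-tender'' of \cite{LSHW}. If $\eta\ge\tu$, then $\Gamma$ is constant and agents beyond the threshold $N_0$ add no value.

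\subsection{General Setting}

\subsubsection{Assumptions}
We return to the general model, with unrestricted payments.

\begin{definition}[Counterfeiting]
An effort $q$ can be \emph{counterfeited} if there are a probability measure $\nu$ on $I$ with $\nu([0,q))>0$ and a Markov kernel $\kappa$ with the following property. If $q'\sim\nu$ is independent of $x^*$, $y\sim\phi(x^*,q')$ and $z\sim\kappa(\cdot\mid q',y)$, then $(x^*,z)$ has law $P_q$.
\end{definition}

Thus a counterfeiter sometimes works less than $q$, and no statistical test can detect it. We call the observation family \emph{ordered} if there is a Markov kernel that, given $q\le q'$ and an observation made at effort $q'$, produces $z$ with $(x^*,z)\sim P_q$. Gaussian noise is ordered.

\subsubsection{Mechanism}
The principal starts from a monitored mechanism and rounds its efforts to a fine grid. For each grid point she chooses a finite menu of bounded bets on $x^*$ under which every type works almost exactly that much. The agent's reported observation selects his bet. Finally, she replaces each type report by a random surrogate with law $F$ and adjusts the fixed fees, which makes honesty exactly optimal. Appendix~\ref{app:general} gives the details.

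\subsubsection{Guarantees}
\begin{theorem}\label{th:general}
Fix the prior and the observation family.
\begin{enumerate}
\item[(a)] If no effort can be counterfeited, then $L=\Lm$ for every $N$, cost function, type distribution and prediction loss. This value is approached by feasible mechanisms, each with bounded payments.
\item[(b)] Suppose that the family is ordered and that some effort can be counterfeited. Let $N=1$, and take any prediction loss for which $B$ is strictly decreasing. Then $L>\Lm$ for some cost $\theta g(q)$ and some log-concave $F$. If the counterfeiting lottery has finite mean, we can take $g'>0$ and $g''>0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:gauss}
Suppose that the noise is Gaussian.
\begin{enumerate}
\item[(a)] If $I=[0,\infty)$, no effort can be counterfeited if and only if $S$ is unbounded.
\item[(b)] If $I=[0,\bar q]$, no effort can be counterfeited if and only if $S$ is infinite.
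\end{enumerate}
When the condition on $S$ fails, every interior effort can be counterfeited by a lottery with finite mean. If also $|S|\ge2$, Theorem~\ref{th:general}(b) applies to squared error.
\end{theorem}

The proofs are in Appendices~\ref{app:general} and~\ref{app:gauss}. As an illustration, let $x^*=\pm1$ with equal probability encode the winner of an election. Under Gaussian noise and zero-one loss, $B(q)=\Pr(\xi>\sqrt q)$ is convex and strictly decreasing. The two theorems give a cost and a type distribution that meet the standing assumptions of \cite{LSHW}, and for which no mechanism approaches the monitored optimum. So \eqref{eq:cope} cannot be dropped in general, even if COPE is replaced.

\section{Numerical Examples}\label{sec:num}
Both examples have a Gaussian prior, Gaussian noise, squared error and cost $\theta q$.

\step{COPE can fail for a log-concave density.}
Let $N=1$, $\tau=1/4$ and $f(\theta)\propto e^\theta$ on $[1,4]$. The virtual cost is $\gamma(\theta)=\theta+1-e^{1-\theta}$, and \eqref{eq:virtual} gives $Q=\gamma^{-1/2}-\tau>0$. A squared-error penalty induces this effort only if its coefficient is $K_\theta=\theta/\gamma(\theta)$. With fixed fee $a$ and coefficient $K\ge\tau^2\theta$, type $\theta$ earns $a-2\sqrt{K\theta}+\tau\theta$. Adding the incentive constraints between types $3$ and $4$ gives $K_3\ge K_4$. But $K_3\approx0.776$ and $K_4\approx0.808$, so COPE is not BIC. Theorem~\ref{th:exact} implements the same effort rule.

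\step{The cost of forbidding fines.}
Let $\tau=1/10$ and let types be uniform on $[1,2]$. Then $\eta=4\ln2$, and type $\theta$ wins with probability $2/(N\theta^2)$. For every $N\ge3$ we have $L^+=2\sqrt\eta-\tau\eta\approx3.05$. With fines, $L=\E[2\sqrt v-\tau v]$ for $v=2\min_n\theta_n-1$. This is about $2.28$ at $N=3$, and it decreases to $1.9$.

\section{Conclusions}\label{sec:conc}
Whether hidden effort is free in all instances depends only on whether observations can be counterfeited. Under Gaussian noise, the support of the prior decides this. Several questions remain open. We have not identified the optimal mechanism in the instances where $L>\Lm$. We have not determined $L^+$ for $N<N_0$, and we do not claim that $N_0$ is the least possible threshold. Our constructions also use large fines or bonuses, so a fixed bound on payments would require a different analysis.

\appendix
\section*{Appendix: Full Proofs}

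\section{Proof of Theorem \ref{th:exact}: Unrestricted Payments}\label{app:exact}
The first two steps prove Lemma~\ref{lem:force}, and the third checks incentives.

\step{Step 1. The loss for a Gaussian prior.}
We have $(e^u-1-u)/u^2=\int_0^1(1-t)e^{tu}\,dt$. So \eqref{eq:loss} is an even convex function of $x^*-m$, where $m=(\tau\mu_0+q\hat y)/(\tau+q)$. At any effort $q'$, the best choice of $m$ is therefore the posterior mean. At $q'=q$ this is the truthful report. Put $r=(\tau+q)/(\tau+q')$. With the best report, $u$ has the law of $r\xi^2/2$. The expected loss is thus infinite for $r>1$. For $r\le1$ it equals $\min\{1,\tau\}H(r)$, where
\[
H(r)=\frac32\int_0^1(1-t)(1-tr)^{-1/2}\,dt .
\]
The function $H$ is convex, with $H(1)=H'(1^-)=1$. Hence $1-H(r)\le1-r\le(q'-q)/\tau$. This proves (i)--(iii).

\step{Step 2. The loss for any unbounded prior.}
After a translation and a reflection, $S$ contains $0$ and points $D_i\ge i+2$ for $i\ge1$. Put $J_0=[-1,1]$ and $J_i=[D_i-1,D_i+1]$. Let $p_i^q$ be the density of $y$ at effort $q$, given $x^*\in J_i$. For $i\ge1$, define
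\[
\ell^{(i)}(x,\hat y)=\frac{\one\{x\in J_0,\ p_i^q(\hat y)>p_0^q(\hat y)\}}{\Pi(J_0)}
+\frac{\one\{x\in J_i,\ p_i^q(\hat y)\le p_0^q(\hat y)\}}{\Pi(J_i)} .
\]
Its expectation is the sum of the two error probabilities of a test between $J_0$ and $J_i$. At effort $q'$, under any reporting rule, it is therefore at least
\[
e_i(q')=\int\min\{p_0^{q'},p_i^{q'}\}\,dy,\qquad e_i(0)=1 .
\]
Equality holds for truthful reports at $q'=q$.

Let $d_i(y)=\max\{|y|,|y-D_i|\}=D_i/2+|y-D_i/2|$. For $q'>0$, the integrand lies between $\varphi_{q'}(d_i+1)$ and $\varphi_{q'}(d_i-1)$. So, for each fixed $q'\ge0$,
\begin{equation}\label{eq:e1}
e_i(q')=\exp\big(-q'D_i^2/8+O(D_i)\big).
\end{equation}
For $q'>q$ we have $\varphi_{q'}(z)\ge\varphi_q(z)\,(1-(q'-q)z^2/2)$. Also $|y-x|\le d_i(y)+1$ for $x\in J_0\cup J_i$. Hence
\begin{equation}\label{eq:e2}
e_i(q)-e_i(q')\le\frac{q'-q}2\int(d_i+1)^2\varphi_q(d_i-1)\,dy=(q'-q)\exp\big(-qD_i^2/8+O(D_i)\big),
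\end{equation}
where the implied constant depends only on $q$.

Take $\ell_q=\sum_i\exp(qD_i^2/8-D_i^{3/2})\,\ell^{(i)}$. The series $\sum_i\exp(-D_i^{3/2}+O(D_i))$ converges. So \eqref{eq:e1} and \eqref{eq:e2} give (i) and (iii), after we divide $\ell_q$ by a constant. For $q'<q$, \eqref{eq:e1} shows that the expectation of the $i$th term tends to infinity, which gives (ii). Finally, $\ell_q$ is finite at each $(x,\hat y)$, because only finitely many terms are nonzero there.

\step{Step 3. Incentives.}
Suppose that an agent of any type $\theta$, after any report, is asked to exert $q>0$. Honest continuation gives the second term of \eqref{eq:pay} expectation zero. Any lower effort gives it expectation $-\infty$. An effort $q'>q$ gives it expectation at most $K(q)\min\{1,q'-q\}$, which is at most $C(q',\theta)-C(q,\theta)$. So honest continuation is optimal. This is also true for $q=0$.

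Each type report therefore has the same value as in the monitored mechanism, and BIC and BIR follow. Under honest play, the second term of \eqref{eq:pay} has conditional absolute mean at most $2K(Q_n)$, which is bounded. So the payments are integrable. \qed

\section{Proof of Theorem \ref{th:ll}: Nonnegative Payments}\label{app:ll}
Steps 1 and 2 give a lower bound. Step 3 constructs an effort rule that matches it, and Steps 4 and 5 implement this rule.

For $m\in[0,1]$, put $\gamma_m=\theta+(F-m)/f$, so that $\gamma_1=\psi$. Since $f$ is log-concave, $F/f$ and $-(1-F)/f$ are nondecreasing \cite{BB}. So is their convex combination $(F-m)/f$. It follows that
\begin{equation}\label{eq:ratio}
\gamma_m(\theta)/\theta\ \text{ is nondecreasing and at most $1$ on }\{\theta:F(\theta)\le m\}.
\end{equation}
Call a positive continuous function $G$ \emph{admissible} if $G(\theta)/\theta$ is nonincreasing and $\Gamma=\max\{G,\psi\}$ lies in $\mathcal C$. Then \eqref{eq:norm} forces $G(\tl)\ge2k\tl$. Let $\td>\tl$ be the largest type with $G\ge\psi$. By \eqref{eq:ratio}, $\Gamma=G$ on $[\tl,\td]$ and $\Gamma=\psi$ on $(\td,\tu]$.

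\step{Step 1. The rent forced by nonnegative payments.}
Fix a feasible mechanism with nonnegative payments, and fix an agent. For type $\theta$, let $T(\theta)$ be his expected payment, $Z(\theta)=\E[Q_n^k/k\mid\theta_n=\theta]$, and $U=T-\theta Z$. BIC gives $U(\theta)\ge U(s)+(s-\theta)Z(s)$. So $U$ is Lipschitz and $U'=-Z$ almost everywhere.

Let the agent exert $rQ_n$ with $0<r<1$, and otherwise be honest. Since $\varphi_{rq}\ge\sqrt r\,\varphi_q$ and $R_n\ge0$, his expected payment is at least $\sqrt r\,T$. BIC gives $(1-\sqrt r)T\ge(1-r^k)\theta Z$. Letting $r\uparrow1$ gives $T\ge2k\theta Z$, that is,
\begin{equation}\label{eq:rent}
U(\theta)\ge\theta Z(\theta)/\alpha .
\end{equation}

\step{Step 2. Every admissible $G$ gives $L^+\ge\Lambda(\Gamma)$.}
We construct a multiplier for \eqref{eq:rent}. Define
\[
M(\theta)=F(\theta)+\alpha\theta^\alpha\int_{\tl}^{\theta}z^{-1-\alpha}\big(\Gamma(z)-2kz\big)f(z)\,dz .
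\]
Then $M(\tl)=0$, and $M(\tu)=1$ by \eqref{eq:norm}. The integrand is positive exactly where $G(z)/z>2k$, which is an initial interval. Hence $M\ge F$. Differentiation gives
\begin{equation}\label{eq:ode}
\theta M'=\alpha f\,\big(\Gamma-\theta-(F-M)/f\big),\qquad
\big(\theta^{-\alpha}(M-1)\big)'=\alpha\theta^{-1-\alpha}f\,(\Gamma-\psi).
\end{equation}
The second identity shows that $M\le1$, that $M=1$ on $[\td,\tu]$, and that
\begin{equation}\label{eq:mass}
\E\big[\theta^{-1-\alpha}(\Gamma-\psi)\big]=\tl^{-\alpha}/\alpha .
\end{equation}

We claim that $M'\ge0$. Suppose that $M'(\theta_0)<0$ at some $\theta_0<\tu$. Since $M\le M(\tu)$, there is a first $\theta_1>\theta_0$ with $M'(\theta_1)=0$. Then $M(\theta_1)<1$, so $\theta_1<\td$. Put $m=M(\theta_0)$. On $[\theta_0,\theta_1]$ we have $F\le M\le m$. By \eqref{eq:ratio} and \eqref{eq:ode},
\[
\frac{\gamma_{M(\theta_1)}(\theta_1)}{\theta_1}\ge\frac{\gamma_m(\theta_1)}{\theta_1}\ge\frac{\gamma_m(\theta_0)}{\theta_0}>\frac{G(\theta_0)}{\theta_0}\ge\frac{G(\theta_1)}{\theta_1}.
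\]
This says that $M'(\theta_1)<0$, a contradiction.

Now integrate by parts, and use \eqref{eq:rent} and \eqref{eq:ode}:
\[
\E T=\int Z\,(\theta f+F-M)\,d\theta+\int UM'\,d\theta
\ge\int Z\,\big(\theta f+F-M+\theta M'/\alpha\big)\,d\theta=\E[\Gamma Z].
\]
Summing over agents and adding the Bayes risk gives $L^+\ge\Lambda(\Gamma)$.

\step{Step 3. A matching effort rule.}
\begin{lemma}\label{lem:match}
If $N\ge N_0$, there are an admissible $G$ and a bounded symmetric effort rule attaining the minimum in \eqref{eq:Lambda} almost surely, such that $\theta^{1+\alpha}Z(\theta)$ is nonincreasing on $\Theta$ and equal to a constant $A$ on $[\tl,\td]$.
\end{lemma}

\begin{proof}[Proof for $k=1$]
Here $\alpha=1$. By the intermediate value theorem, a constant $G=\eta\in(2\tl,2\tu)$ is admissible. The minimum in \eqref{eq:Lambda} is attained by giving effort $(\Gamma^{-1/2}-\tau)_+$ to any one agent with the least value of $\Gamma$.

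The function $J(\theta)=\theta^2(1-F(\theta))^{N-1}$ is nonincreasing, because its logarithmic derivative is at most $2/\tl-(N-1)f(\tl)\le0$. Choose $a$ so that $\int_{\tl}^{\td}\theta^{-2}(a-J)\,dF=0$. Then $J(\td)\le a\le J(\tl)$. Put $p(\theta)=a\theta^{-2}\one\{\theta\le\td\}$, so that $p\le1$. Since $a-J$ is nondecreasing,
\begin{equation}\label{eq:border}
N\int_{\tl}^sp\,dF\le1-(1-F(s))^N\quad\text{for all }s\in\Theta,
\end{equation}
with equality at $s=\td$.

Border's theorem \cite{Border} states that a nonincreasing $p:\Theta\to[0,1]$ satisfying \eqref{eq:border} is the interim winning probability of a symmetric rule that selects at most one agent. Equality at $\td$ means that this rule almost surely selects a type in $[\tl,\td]$ whenever one is present. If none is present, we select the lowest type. Then $\theta^2Z$ equals $a(\eta^{-1/2}-\tau)_+$ on $[\tl,\td]$, and it equals $J\cdot(\psi^{-1/2}-\tau)_+$ beyond $\td$. This function is nonincreasing.
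\end{proof}

\begin{proof}[Proof for $k>1$]
For weights $v_n\in[2k\tl,2k\tu]$, the function $B(\bq)+\sum_nv_nq_n^k/k$ has a unique minimizer. It solves $v_nq_n^{k-1}=(\tau+\Sigma)^{-2}$, where $\Sigma=\sum_nq_n$. Since $N\ge N_0$,
\[
\Sigma/q_1\ge1+(N-1)(\tl/\tu)^{1/(k-1)}\ge2(2k-1)/(k+1).
\]
Implicit differentiation now gives
\[
(k-1)\frac{\partial\log q_1}{\partial\log v_1}=-1+\frac{2q_1}{(k-1)(\tau+\Sigma)+2\Sigma}\le-1+\alpha=-2(k-1)\alpha .
\]
As $2k\alpha=1+\alpha$, the product $v_1^{1+\alpha}q_1^k$ is nonincreasing in $v_1$.

Let $\mathcal G$ be the set of nondecreasing functions $G:\Theta\to[2k\tl,2k\tu]$ with $G(\theta)/\theta$ nonincreasing. These functions are uniformly Lipschitz, so $\mathcal G$ is convex and compact in the uniform norm. For $G\in\mathcal G$, let $\zeta(v)=\E[q_1^k/k]$ when $v_1=v$ and $v_n=\max\{G,\psi\}(\theta_n)$ for $n\ge2$. Then $\zeta$ is positive and jointly continuous in $(G,v)$, and
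\begin{equation}\label{eq:zeta}
v^{1+\alpha}\zeta(v)\ \text{ is nonincreasing on }[2k\tl,2k\tu].
\end{equation}
For $A$ between $\tu^{1+\alpha}\zeta(2k\tu)$ and $\tl^{1+\alpha}\zeta(2k\tl)$, put $G_A(\theta)=\zeta^{-1}(A\theta^{-1-\alpha})$. This is well defined and increasing in $\theta$. It lies in $\mathcal G$ by \eqref{eq:zeta}, because $(G_A/\theta)^{1+\alpha}=G_A^{1+\alpha}\zeta(G_A)/A$.

The function $G_A$ decreases strictly in $A$, and it exceeds $\psi$ near $\tl$. We have $G_A\ge2k\theta$ at the smallest $A$, and $G_A\le2k\theta$ at the largest. So exactly one $A$ makes $G_A$ admissible. The resulting map $G\mapsto G_A$ of $\mathcal G$ into itself has a closed graph, and hence is continuous. By Schauder's theorem it has a fixed point $G$.

For this $G$ we have $Z=\zeta(\Gamma)$, which is continuous. On $[\tl,\td]$ we get $\theta^{1+\alpha}Z=A$. Beyond $\td$ we get $\theta^{1+\alpha}Z=(\theta/\psi)^{1+\alpha}\,\psi^{1+\alpha}\zeta(\psi)$, which is nonincreasing by \eqref{eq:ratio} and \eqref{eq:zeta}.
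\end{proof}

The function $\Gamma$ of Lemma~\ref{lem:match} maximizes $\Lambda$. Indeed, for $\Gamma'\in\mathcal C$, using the same effort rule in \eqref{eq:Lambda} gives
\[
\Lambda(\Gamma')-\Lambda(\Gamma)\le N\,\E[(\Gamma'-\Gamma)Z]=N\,\E\big[(\Gamma'-\Gamma)(Z-A\theta^{-1-\alpha})\big]\le0 .
\]
The equality uses \eqref{eq:norm}. In the last expectation, the second factor vanishes up to $\td$. Beyond $\td$ it is nonpositive, and there $\Gamma'\ge\psi=\Gamma$.

\step{Step 4. A nonnegative bonus whose value is a power of the effort.}
\begin{lemma}\label{lem:bonus}
For $0<\beta<1/2$ and $\varepsilon>0$, there is a function $W(x^*,\hat y)\ge0$ such that, at every effort $q\ge0$, truthful reporting maximizes $\E W$ and gives $\E W=q^\beta+\varepsilon$.
\end{lemma}

\begin{proof}
For $D,\delta>0$, let $w_\delta=D(1+\delta)$, and let $[y]_\delta$ be the point of $[-w_\delta,w_\delta]$ nearest to $y$. With $a_\beta=\E|\xi|^{-2\beta}/(2\beta)<\infty$, define
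\[
W(x,\hat y)=\frac1{a_\beta\,\varphi_\tau(x-\mu_0)}\int_0^\infty\frac{\one\{|x-[\hat y]_\delta|\le\delta\}}{2w_\delta}\,\frac{d\delta}{\delta^{1+2\beta}} .
\]
For each $\hat y$ this is infinite for at most one $x$, where we reset it to zero.

Let $q>0$ and $H_\delta=\one_{[-\delta,\delta]}*\varphi_q$. The prior density cancels, so a reporting rule $\hat y(\cdot)$ earns
\[
\frac1{a_\beta}\int_0^\infty\frac{1}{2w_\delta}\int_\R H_\delta\big(y-[\hat y(y)]_\delta\big)\,dy\,\frac{d\delta}{\delta^{1+2\beta}} .
\]
The function $H_\delta$ is even, decreases on $[0,\infty)$, and has integral $2\delta$. So $\hat y(y)=y$ maximizes the integrand for all $y$ and $\delta$, and the inner integral is then $2w_\delta H_\delta(0)+2\delta$. Since $H_\delta(0)=\Pr(|\xi|\le\delta\sqrt q)$, the total is
\[
q^\beta+\frac1{a_\beta D}\int_0^\infty\frac{\delta^{-2\beta}}{1+\delta}\,d\delta .
\]
At $q=0$, every report earns the second term. Choose $D$ to make this term equal to $\varepsilon$.
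\end{proof}

\step{Step 5. Implementation.}
Take the effort rule of Lemma~\ref{lem:match}, and put $\sigma=\beta/(k-\beta)<\alpha$. Then $Y(\theta)=\theta^{1+\sigma}Z(\theta)$ is nonincreasing. Define
\[
U(\theta)=\frac{\tl Z(\tl)}\sigma-\int_{\tl}^\theta Z(z)\,dz,\qquad b(\theta)=U(\theta)-\frac{\theta Z(\theta)}\sigma .
\]
From $Z(z)\le Y(\tl)z^{-1-\sigma}$ we get $U(\theta)\ge Y(\tl)\theta^{-\sigma}/\sigma$, so $b\ge0$. Let $K_n=\hat\theta_nQ_n^{k-\beta}/\beta$, and let $\bar K$ be a constant upper bound for $K_n$. Pay
\begin{equation}\label{eq:llpay}
R_n=b(\hat\theta_n)+(\bar K-K_n)\,\varepsilon+K_nW(x^*,\hat y_n)\ \ge0 .
\end{equation}
Suppose that type $\theta$ reports $s$. By Lemma~\ref{lem:bonus}, it is optimal for him to report his observation truthfully and to maximize $K_nq^\beta-\theta q^k/k$. The maximizer is $q=Q_n(s/\theta)^{1/(k-\beta)}$, which equals $Q_n$ if $s=\theta$. Apart from the constant $\bar K\varepsilon$, his expected payoff is
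\[
b(s)+\frac{Y(s)\,\theta^{-\sigma}}\sigma=U(\theta)-\int_\theta^s\big(Y(z)-Y(s)\big)z^{-1-\sigma}\,dz\le U(\theta),
\]
with equality at $s=\theta$. Since $U\ge0$, the mechanism is feasible.

The expected payment to one agent is
\[
\bar K\varepsilon+\E[\theta Z+U]=\bar K\varepsilon+A\tl^{-\alpha}/\sigma+\E[\psi Z].
\]
Let $\varepsilon\downarrow0$ and then $\beta\uparrow1/2$, so that $\sigma\uparrow\alpha$. By \eqref{eq:mass}, the limit is $\E[(\Gamma-\psi)A\theta^{-1-\alpha}]+\E[\psi Z]$. This equals $\E[\Gamma Z]$, because $Z=A\theta^{-1-\alpha}$ wherever $\Gamma>\psi$. Hence $L^+\le\Lambda(\Gamma)$, and Step 2 gives equality. \qed

\section{Proof of Theorem \ref{th:general}: General Setting}\label{app:general}
Steps 1--4 prove (a), and Steps 5--7 prove (b).

\step{Step 1. Bets that separate efforts.}
A \emph{menu} is a finite set of bounded measurable bets $r_i(x^*)$. Its value at effort $q$ is $V(q)=\E\max_i\E[r_i(x^*)\mid y]$, computed under $P_q$. These value functions are bounded and continuous. They form a convex cone $\mathcal V$ that contains all constants.

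We use Blackwell's theorem \cite{Blackwell} in the following form. If $\int V\,d\nu\ge V(q)$ for all $V\in\mathcal V$, then some kernel turns $(q',y)$, with $q'\sim\nu$, into $z$ with $(x^*,z)\sim P_q$.

To see this, regard posteriors as points of the compact convex set of probability measures on $[-\infty,\infty]$. Every continuous convex function on this set is a uniform limit of finite maxima of maps $p\mapsto\int r\,dp$ with $r$ continuous. So the posterior $p'$ given $(q',y)$ dominates the posterior $p$ at effort $q$ in the convex order. By Strassen's theorem \cite{Strassen}, there is then a coupling with $\E[p'\mid p]=p$. Draw $p$ given $p'$ from this coupling. Then draw $z$ from the law of an effort-$q$ observation given that its posterior is $p$. Now $z$ has the right law, and the law of $x^*$ given $z$ is $p$, as required.

\begin{lemma}\label{lem:sep}
Suppose that effort $a$ cannot be counterfeited. Let $\chi:I\to\R$ be continuous, with $\chi(q)\ge0$ for $q\ge a$, and with $\chi(q)\to\infty$ if $I$ is unbounded. For each $\eta>0$ there is $V\in\mathcal V$ with $V(a)=0$ and $V\le\chi+\eta$.
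\end{lemma}

\begin{proof}
For $V\in\mathcal V$ with $V(a)=0$, consider the set of probability measures $\nu$ with $\int(\chi-V)\,d\nu\le-\eta$. It is tight and weakly closed, so it is compact. Suppose that $\nu$ lies in all these sets. Scaling $V$ shows that $\int V\,d\nu\ge0$ for each such $V$. Taking $V=0$ shows that $\nu([0,a))>0$. So $\nu$ counterfeits $a$, which is impossible.

Hence the sets for some $V_1,\dots,V_m$ have empty intersection. The convex hull of the vectors $(\chi(q)-V_i(q))_{i\le m}$, $q\in I$, therefore misses $(-\infty,-\eta]^m$. A separating hyperplane gives a convex combination $V$ of the $V_i$ with $\chi-V\ge-\eta$.
\end{proof}

\step{Step 2. Approximate control of effort.}
Fix a feasible monitored mechanism and $\varepsilon\in(0,1)$. Round its efforts down to multiples of $\varepsilon$. For each of the finitely many resulting values $a$, put $\Delta(q)=\min_\theta[C(q,\theta)-C(a,\theta)]$. This has the sign of $q-a$. Lemma~\ref{lem:sep} with $\chi=\Delta-|\Delta|/2$ gives a menu with $V_a(a)=0$ and
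\[
V_a(q)-C(q,\theta)\le-C(a,\theta)+\eta-|\Delta(q)|/2\qquad\text{for all }q,\theta .
\]
Let $u_a(\theta)=\max_q[V_a(q)-C(q,\theta)]$. For small enough $\eta\le\varepsilon$, every maximizer is within $\varepsilon$ of $a$, and $|u_a(\theta)+C(a,\theta)|\le\varepsilon$. Consequently $V_a$ tends to zero at the maximizers as $\varepsilon\to0$, uniformly in $a$ and $\theta$. Also, the functions $u_a$ have a Lipschitz constant independent of $a$ and $\varepsilon$.

\step{Step 3. Exact incentive compatibility.}
We make the following construction for each agent. In the monitored mechanism, let $\pi(s)$ be his expected payment after report $s$. Let $w(\theta,s)$ be the payoff of type $\theta$ from that report. Then $U(\theta)=w(\theta,\theta)=\max_sw(\theta,s)\ge0$. The functions $w(\cdot,s)$ are continuously differentiable and uniformly Lipschitz. Hence $U$, $\pi$ and $w$ are bounded.

Partition $\Theta$ into finitely many Borel cells, within each of which $w(\cdot,s)$ varies by at most $\varepsilon$ in the uniform norm. Discard the null cells, and let $p_j>0$ be the probability of cell $j$. Put
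\[
w_j(\theta)=\E[\pi(s)+u_a(\theta)\mid s\in\text{cell }j].
\]
Here $s$ and the other reports are drawn from $F$, and $a$ is the agent's rounded effort. For $s$ in cell $j$ we have $|w_j(\theta)-w(\theta,s)|\le\delta$, where $\delta\to0$ as $\varepsilon\to0$.

Choose fees $b_j$ that minimize the convex function
\[
\Phi(b)=\E\max_j\big(w_j(\theta)-b_j\big)+\sum_jp_jb_j .
\]
A minimizer exists, because $\Phi$ is unchanged by adding a constant to all fees and $\Phi(b)\ge\text{const}+\sum_jp_j(b_j-\min_ib_i)$. The condition $0\in\partial\Phi(b)$ gives a randomized choice of a maximizing index for each $\theta$, under which index $j$ has overall probability $p_j$. Put $\tilde U=\max_j(w_j-b_j)$, and shift the fees so that $\min\tilde U=\min U$.

The new mechanism works as follows.
\begin{enumerate}
\item On report $\hat\theta$, draw $j$ by this randomized choice. Then draw a surrogate $s$ from $F$ conditioned on cell $j$.
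\item Run the monitored mechanism on the surrogates, and round the agent's effort to $a$.
\item Recommend the least maximizer $q$ of $V_a-C(\cdot,\hat\theta)$.
\item Pay $\pi(s)-b_j$, plus the bet in the menu for $a$ that is best given effort $q$ and observation $\hat y$.
\end{enumerate}
The surrogates of honest agents are independent with law $F$. So, given index $j$, type $\theta$ can earn at most $w_j(\theta)-b_j\le\tilde U(\theta)$. Honesty earns $\tilde U(\theta)\ge0$. The mechanism is thus feasible, and its payments are bounded.

\step{Step 4. The expected fees vanish.}
For $s$ in cell $j$, put $e(s)=\tilde U(s)+b_j-U(s)+\delta\ge0$. Since $\Phi(b)\le\Phi(0)\le\E U+\delta$, we have $\E e\le2\delta$. Moreover,
\[
\tilde U(\theta)-\tilde U(s)\ge w(\theta,s)-w(s,s)-e(s)\qquad\text{for all }\theta .
\]
Let $\varepsilon\to0$ along a sequence such that, for every agent, $e\to0$ almost everywhere and $\tilde U$ converges uniformly to a Lipschitz function $U_0$. For almost every $s$, both $U_0-w(\cdot,s)$ and $U-w(\cdot,s)$ are minimized at $s$. So $U_0'=U'$ almost everywhere, and the normalization gives $U_0=U$. Therefore
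\[
\sum_jp_jb_j=\E e-\delta-\E[\tilde U-U]\to0 .
\]
The expected bets also tend to zero, by Step 2. The efforts are within $2\varepsilon$ of the monitored efforts at the surrogates, and $B$ is continuous. So the total loss tends to that of the monitored mechanism. This proves (a).

\step{Step 5. The cost function for (b).}
Let $\nu$ counterfeit $q_0$. Choose $q_-<q_0$ with $\lambda=\nu([0,q_-])>0$. We have $\lambda<1$, since otherwise $B(q_-)\le B(q_0)$. Fix $q_2\in(q_-,q_0)$. Choose a smooth $g$ with $g(0)=0$ and $g'>0$, unbounded if $I$ is, such that
\[
2g(q_2)<B(q_-)-B(q_2),\qquad g(q_0)>B(q_-),\qquad H:=\frac1{1-\lambda}\int g\,d\nu<\infty .
\]
The last condition holds if $g$ grows slowly enough. If $\nu$ has finite mean, linear growth suffices, so we can also have $g''>0$.

For $v\in[1,2]$, every minimizer of $B+vg$ lies in $(q_-,q_0)$. The concave function $m(v)=\min_q[B(q)+vg(q)]$ is differentiable at some $v_0\in(1,2)$. There the minimizer $q^\circ$ is unique. Fix $q_1\in(q_-,q^\circ)$, and put $d=g(q_1)-g(q_-)>0$. Let $J\subset(q_1,q_0)$ be an open interval around $q^\circ$ on which $g$ varies by less than $\lambda d/4$. Choose $\tu\in(0,1)$ so small that all minimizers lie in $J$ for $v\in[v_0,v_0+\tu]$.

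\step{Step 6. The type distribution for (b).}
Choose $\theta_1\in(0,\tu/4)$ with $2\theta_1H\le\lambda d\tu/4$, and put $\tl=\theta_1/2$. Let $h$ be continuous and nondecreasing, equal to $\theta-\tl$ near $\tl$, and equal to $v_0$ on $[\theta_1,\tu]$. Then $F(\theta)=\exp(-\int_\theta^{\tu}dz/h(z))$ is log-concave, has a positive continuous density, and satisfies $F/f=h$.

For a feasible mechanism, let $U(\theta)$ be the payoff of type $\theta$, and let $Z(\theta)=\E[g(Q)\mid\theta]$. Since $U'=-Z$, the total loss is
\begin{equation}\label{eq:total}
U(\tu)+\E\big[B(Q)+(\theta+h(\theta))\,g(Q)\big].
\end{equation}
By \eqref{eq:virtual}, $\Lm=\E\,m(\theta+h(\theta))$.

\step{Step 7. A profitable double deviation.}
Fix a report $s$ and the event $E=\{Q\in J\}$. Since the family is ordered, on $E$ the agent can counterfeit $q_0$ and degrade the result to effort $Q$. This reproduces the honest law of $(x^*,\hat y)$.

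Condition this strategy on its effort being at most $q_-$, or above $q_-$, to get a \emph{low} and a \emph{high} strategy. Let $T$, $T_{\rm lo}$ and $T_{\rm hi}$ be the values of $\E[R\one_E]$ under honest, low and high play. All three are finite, and $T=\lambda T_{\rm lo}+(1-\lambda)T_{\rm hi}$. BIC for type $s$ gives $T-T_{\rm lo}\ge sd\Pr(E)$. Hence $T_{\rm hi}-T\ge\lambda sd\Pr(E)$.

A type $\theta<s$ can report $s$, play high on $E$, and continue honestly otherwise. So
\[
U(\theta)\ge U(s)+(s-\theta)Z(s)+(\lambda sd-\theta H)\Pr(E).
\]
BIC also gives $U(s)\ge U(\theta)-(s-\theta)Z(\theta)$. Adding these inequalities,
\begin{equation}\label{eq:double}
(s-\theta)\big(Z(\theta)-Z(s)\big)\ge(\lambda sd-\theta H)\Pr(E).
\end{equation}

Suppose that a sequence of feasible mechanisms has total loss tending to $\Lm$. By \eqref{eq:total}, along a subsequence, for almost every type $\theta\ge\theta_1$, the conditional mean of
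\[
B(Q)+(\theta+v_0)g(Q)-m(\theta+v_0)\ \ge0
\]
tends to zero. For $Q\notin J$, this quantity is at least a positive constant times $1+g(Q)$. So, for these types, $\Pr(Q\in J\mid\theta)\to1$ and $\E[g(Q)\one\{Q\notin J\}\mid\theta]\to0$.

Choose two such types, $\theta\in[\theta_1,2\theta_1]$ and $s\in[\tu/2,\tu]$. The left side of \eqref{eq:double} has upper limit at most $\lambda sd/4$. The right side tends to $\lambda sd-\theta H\ge\lambda sd/2$. This contradiction proves (b). \qed

\section{Proof of Theorem \ref{th:gauss}: Gaussian Noise}\label{app:gauss}

\step{Step 1. A large support prevents counterfeiting.}
Suppose that $(\nu,\kappa)$ counterfeits $q$. Write the counterfeiter's observation as $\sqrt{q'}x^*+\xi$, and let his output imitate $\mathcal N(x^*,1/q)$. Choose $q_-<q$ with $\nu([0,q_-])>0$. Then choose a bounded interval $J$ with
\[
a=\int_{[0,q_-]}\int_{-1}^1\kappa(J\mid q',y)\,dy\,\nu(dq')>0 .
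\]
For $\Pi$-almost every $x$,
\begin{equation}\label{eq:ident}
\iint\kappa(J\mid q',y)\,\varphi_1(y-\sqrt{q'}x)\,dy\,\nu(dq')=\int_J\varphi_q(z-x)\,dz .
\end{equation}
Both sides are continuous, so \eqref{eq:ident} holds on $S$. The left side is at least $a\,\varphi_1(1+\sqrt{q_-}\,|x|)$. The right side is at most $\exp(-qx^2/2+O(|x|))$. So \eqref{eq:ident} fails for large $|x|$, and $S$ must be bounded.

If $I$ is bounded, both sides of \eqref{eq:ident} are entire functions of $x$. They are not identical, so they agree at only finitely many points of a bounded set. Thus $S$ is finite.

\step{Step 2. An unbiased estimator of $1$ that vanishes at infinity.}
Suppose that the condition on $S$ fails, and fix an interior effort $q$. We construct efforts $q_j\in I$ with $\inf_jq_j>q$, probabilities $\nu_j$ with $\sum_j\nu_jq_j<\infty$, and functions $h_j$ such that
\begin{equation}\label{eq:unit}
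\sum_j\nu_j\,(h_j*\varphi_{q_j-q})(x)=1\qquad\text{for all }x\in S .
\end{equation}
The $h_j$ will be uniformly bounded, and they will vanish at infinity uniformly in $j$.

If $S$ is finite, use a single effort $q_1>q$. The functions $\varphi_{q_1-q}(\cdot-x)$, $x\in S$, are linearly independent, so their Gram matrix is invertible. Hence a linear combination $h_1$ of them satisfies \eqref{eq:unit}.

If $S$ is bounded and $I=[0,\infty)$, take $q_j=q+2^j$ and $\nu_j=3\cdot4^{-j-1}$ for $j\ge0$. Let $r_0$ be smooth, compactly supported and equal to $1$ on $S$. Put $r_{j+1}=r_j-r_j*\varphi_{2^j}$. Convolution commutes with differentiation, and
\[
\|r-r*\varphi_t\|_\infty\le\min\big\{2\|r\|_\infty,\ \|r''\|_\infty/(2t)\big\}.
\]
Use the second bound for the last four steps of the recursion, and the first bound for the others. This gives $\|r_j\|_\infty=O(8^{-j})$. So $h_j=r_j/\nu_j$ has norm $O(2^{-j})$. Each $h_j$ vanishes at infinity, so they do so uniformly. The sum in \eqref{eq:unit} telescopes to $r_0(x)=1$.

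\step{Step 3. The counterfeit.}
Let $G_j(y,\cdot)$ be the density of $\mathcal N(y,1/q-1/q_j)$, and put $u_j=(q_jy-qz)/(q_j-q)$. Suppose that $y\sim\mathcal N(x,1/q_j)$ and $z\sim G_j(y,\cdot)$. A covariance computation shows that $z$ and $u_j$ are independent, with laws $\mathcal N(x,1/q)$ and $\mathcal N(x,1/(q_j-q))$.

Given $y$, the variable $u_j$ is normal with mean $y$ and variance $q/(q_j(q_j-q))$, which is bounded in $j$. Hence $\bar h_j(y)=\int G_j(y,z)h_j(u_j)\,dz$ tends to zero as $|y|\to\infty$, uniformly in $j$. For $\lambda>0$, define
\[
\kappa_j(y,z)=G_j(y,z)\big[1-2\lambda+2\lambda h_j(u_j)\big]+\lambda\big(1-2\bar h_j(y)\big)\one_{[0,1]}(z).
\]
Its integral over $z$ is $1-\lambda$.

We check that $\kappa_j\ge0$ for small $\lambda$. The square bracket is then at least $1/2$. The second term is nonnegative for $y$ outside a compact set that does not depend on $j$. For $y$ in this set and $z\in[0,1]$, the second term is $O(\lambda)$, while $G_j(y,z)$ has a positive lower bound independent of $j$.

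The agent now acts as follows. With probability $\lambda$ he exerts no effort and draws $z$ uniformly from $[0,1]$. With probability $(1-\lambda)\nu_j$ he exerts $q_j$ and draws $z$ from the density $\kappa_j(y,\cdot)/(1-\lambda)$. By the independence above and \eqref{eq:unit}, the density of $z$ given $x^*=x\in S$ is
\[
\lambda\one_{[0,1]}(z)+\varphi_q(z-x)\,(1-2\lambda+2\lambda)+\lambda(1-2)\one_{[0,1]}(z)=\varphi_q(z-x).
\]
So $q$ is counterfeited by a lottery with finite mean.

\step{Step 4. Squared error.}
Let $S$ be bounded with $|S|\ge2$. The squared-error Bayes risk $B$ is finite and continuous. For $0<q<q'$, obtain an effort-$q$ observation $z$ by adding noise to an effort-$q'$ observation $y$. If $B(q)=B(q')$, then $\E[x^*\mid y]=\E[x^*\mid z]$ almost surely. Since $(y,z)$ has a positive joint density, both sides are constant. This contradicts $\mathrm{Cov}(x^*,y)>0$. So $B$ is strictly decreasing. \qed

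\end{document}
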